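\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\alg}{\texttt{LocalBalance}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tO}{\widetilde O}

\begin{document}
\title{An Optimal Local Approximation Scheme for Dense Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a local approximation scheme for the Kannan--Vinay density of bipartite
graphs. Started at any vertex of a densest subgraph with at most $K$ vertices
per side, our deterministic algorithm finds a subgraph with $1-\epsilon$ times
the optimal density after reading $\tO(K^{2/\epsilon})$ adjacency lists. For
$\epsilon\le 1/2$ its total running time is also $\tO(K^{2/\epsilon})$, whatever
the size and maximum degree of the graph. The best earlier local algorithm
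guaranteed less than $1/15$ of the optimum. We prove that the exponent
$2/\epsilon$ is best possible for every $\epsilon\in(0,1)$, even for randomized
algorithms. We also determine the exact exponent when the subgraph is only
assumed to satisfy a minimum-degree condition.
\end{abstract}

\section{Introduction}

A local algorithm for dense subgraphs starts at one vertex of a large graph and
looks for a dense subgraph by exploring outward, at a cost that does not depend
on the size of the graph. The usual objective is the density of Kannan and
Vinay~\cite{Kannan}. For sets $S$ and $T$ on opposite sides of a bipartite graph,
it is
\[ d(S,T)=\frac{e(S,T)}{\sqrt{|S||T|}} . \]
The output is compared with an unknown subgraph $(S,T)$ that contains the
starting vertex and has at most $K$ vertices on each side.

Andersen~\cite{Andersen07} gave the first such algorithm. It runs in time
$O(\Delta K^2)$, where $\Delta$ is the maximum degree, and loses a logarithmic
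factor in density. Kapralov, {\L}\k{a}cki, Lattanzi and Weissenberg~\cite{KLLW}
recently reduced the loss to a constant. Their guarantee improves as more time is
allowed, but it always stays below $d(S,T)/15$.

Here we show that the loss can be made arbitrarily small, and we find the exact
price of each approximation ratio. Suppose that $(S,T)$ has no denser subgraph.
For every fixed $\epsilon\in(0,1)$, our algorithm returns density
$(1-\epsilon)d(S,T)$ from every starting vertex of $(S,T)$. It reads
$\tO(K^{2/\epsilon})$ adjacency lists and takes time
$\tO(K^{\max(4,2/\epsilon)})$, where $\tO$ hides powers of $\log K$. No
randomized algorithm can improve the first exponent, and no deterministic
algorithm can improve the second. Under the weaker hypothesis of~\cite{KLLW} we
achieve every ratio $\alpha<1/2$, and the same upper and lower bounds hold with
$2+2\alpha/(1-2\alpha)$ in place of $2/\epsilon$.

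The earlier algorithms are versions of the power method. Ours is a monotone load
balancing process. Each vertex has a value, each edge places a load on its
endpoint of smaller value, and an overloaded vertex raises its value. The process
cannot come to rest inside a dense subgraph, and once the values are large, two
of their level sets form a dense subgraph. For the lower bound we build a graph
with many equally plausible routes to a dense subgraph, and we make each route
expensive to check.

Section~\ref{S:prelim} gives definitions and reviews earlier results.
Section~\ref{S:process} describes the load balancing process, and
Section~\ref{S:main} states and analyzes the algorithm. Section~\ref{S:lower}
contains the lower bounds.

\section{Preliminaries and Related Work}\label{S:prelim}

As in~\cite{KLLW}, $G$ is a simple unweighted bipartite graph with sides $L$ and
$R$. For nonempty $S\subseteq L$ and $T\subseteq R$, the pair $(S,T)$ stands for
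the subgraph induced on $S\cup T$, and $e(S,T)$ is its number of edges. We write
$d(G)$ for the largest density of a subgraph of $G$, and $u\sim w$ when $u$ and
$w$ are adjacent.

A local algorithm is given a vertex $v$ and an integer $K$. It may read the
adjacency list of any vertex whose name it has seen. We say that it \emph{opens}
the vertex if it reads any part of that list. Its output consists of vertices it
has seen, and need not contain $v$. In running times, arithmetic has unit cost.

\begin{definition}
Let $e(S,T)>0$. The subgraph $(S,T)$ is \emph{self-densest} if none of its
subgraphs has larger density. It is \emph{cohesive}~\cite{KLLW} if, within
$(S,T)$, every vertex has at least half the average degree of its side. We call
a self-densest subgraph a \emph{$1$-target} and a cohesive subgraph a
\emph{$\frac12$-target}.
\end{definition}

Every subgraph with an edge contains a self-densest subgraph that is at least as
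dense. Every self-densest subgraph is cohesive, by Lemma~\ref{L:target} below.
For $\mu\in\{\frac12,1\}$ and $c>2$ we use the notation
\begin{equation}\label{E:params}
\beta=1-\frac2c,\qquad \lambda=\frac{\mu}{\beta}+1-\mu,\qquad
\alpha_\mu(c)=\frac{\mu}{\lambda}=\frac{\mu(c-2)}{c-2+2\mu}.
\end{equation}
The function $\alpha_\mu$ increases from $0$ to $\mu$. Its inverse $c_\mu$ is
given by
\[ c_1(\alpha)=\frac{2}{1-\alpha},\qquad
c_{1/2}(\alpha)=2+\frac{2\alpha}{1-2\alpha}. \]

\subsection{Related work}

When the whole graph is available, a densest subgraph can be found by linear
programming~\cite{Charikar}. In the local setting, Andersen~\cite{Andersen07}
showed that a subgraph of density $2\theta$ has a set of starting vertices,
touching half of its edges, from which one finds density
$\Omega(\theta/\log(\Delta K))$. The journal version~\cite{Andersen10} reduces
the loss to $O(\log\Delta)$.

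For each $c>2$, the algorithm of Kapralov et al.~\cite{KLLW} finds density
\[ \frac{\sqrt3}{16\sqrt{\ee}}\cdot\frac{c-2}{c-1}\cdot d(S,T) \]
from any vertex of a cohesive subgraph. It takes time $\tO(\Delta_0K^c)$, where
$\Delta_0=\min(\Delta,K^2)$, and outputs $O(K^c)$ vertices. They also prove that
a constant-factor local algorithm cannot guarantee an output of size $o(K^2)$.
We take three ideas from their paper: measuring progress in a norm of exponent
larger than $2$, guessing one degree parameter for each side, and returning a
star when an adjacency list is too long.

Assigning edges to their endpoints is the dual of Charikar's linear program, and
our use of level sets follows his rounding argument~\cite{Charikar}. Locally
balanced assignments have been used in dynamic~\cite{SW} and
distributed~\cite{CHR} algorithms. Distributed algorithms such as~\cite{SuVu,CHR}
approximate the maximum average degree within $1-\epsilon$, but they bound the
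radius explored and not the number of vertices read.

Our barrier construction is in the tradition of lower bounds that rest on the
difficulty of finding cycles~\cite{GR}. Its stage-by-stage analysis is similar
in spirit to the matching lower bound of~\cite{BRR}.

\subsection{Comparison of the guarantees}

The table gives the fraction of $d(S,T)$ guaranteed for a fixed $c>2$. In the
last two rows we omit a constant factor that can be taken arbitrarily close
to~$1$. All three rows have output size $O(K^c)$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
 & subgraph & ratio & time\\ \hline
\cite{KLLW} & cohesive & $\approx0.066\,\frac{c-2}{c-1}$ & $\tO(\Delta_0K^c)$\\
this paper & cohesive & $\frac12\,\frac{c-2}{c-1}$ &
 $\tO(\Delta_0^{\max(0,2-c/2)}K^c)$\\
this paper & self-densest & $1-\frac2c$ & $\tO(\Delta_0^{\max(0,2-c/2)}K^c)$
\end{tabular}
\end{center}

\section{The load balancing process}\label{S:process}

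Fix $\mu\in\{\frac12,1\}$, $c>2$ and $0<\delta\le 1/(5c)$, and let
$q=\ee^{\delta^2}$. Vertices take values in $\{0,1,q,q^2,\dots\}$. We write $s^+$
for the next value after $s$, so $0^+=1$ and $s^+=qs$ otherwise.

\begin{definition}
Let $\varphi(r)$ be $\frac12+\frac{\ln r}{2\delta}$ truncated to $[0,1]$, with
$\varphi(0)=0$. For $s>0$ and $t\ge0$, let
\[ \omega(s,t)=\mu\max(s,t)+(1-\mu)\min(s,t),\qquad
F(s,t)=\omega(s,t)\,\varphi(t/s). \]
\end{definition}

An edge whose endpoints have values $s$ and $t$ carries load $\omega(s,t)$, and
$F(s,t)$ is the share of the first endpoint. Note that
$\varphi(r)+\varphi(1/r)=1$, that $F(s,0)=0$, and that $F(s,t)$ is nondecreasing
in $t$.

\begin{definition}\label{D:process}
Let $v\in L$ be a vertex that is not isolated, and let $a,b>0$. Put $\rho_u=a$
for $u\in L$ and $\rho_u=b$ for $u\in R$, and
\[ \theta=2\sqrt{ab},\qquad \sigma=16K\min(1,b/a),\qquad
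N=\deg(v)\Bigl(\frac{32K}{\delta\theta}\Bigr)^{c}. \]
Let $\sigma_u=\sigma$ if $u\sim v$, and $\sigma_u=0$ otherwise. The \emph{load
balancing process} starts from $x=0$. A vertex $u$ is \emph{overloaded} if
\[ \rho_ux_u^+\le\sigma_u+\sum_{w\sim u}F(x_u^+,x_w). \]
Each step chooses an overloaded vertex $u$ and replaces $x_u$ by $x_u^+$. The
process \emph{succeeds} as soon as $\sum_ux_u^c\ge N$. It \emph{stalls} if before
then no vertex is overloaded.
\end{definition}

The \emph{level subgraphs} of $x$ are the pairs of nonempty sets
$(\{u\in L:x_u\ge s\},\{w\in R:x_w\ge t\})$ with $s,t>0$. The next lemma shows
that success produces a dense one.

\begin{lemma}\label{L:round}
If the process succeeds, then some level subgraph of the final vector has
density at least $(1-\delta)\ee^{-c\delta}\theta/\lambda$.
\end{lemma}

\begin{proof}
Let $P_L=\sum_{u\in L}x_u^c$, $P_R=\sum_{w\in R}x_w^c$ and $\Phi=aP_L+bP_R$. Let
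$D$ be the largest density of a level subgraph, or $0$ if there is none. Sums over
$uw$ below run over edges with $u\in L$, $w\in R$ and $x_u,x_w>0$.

Every vertex with $x_u>0$ satisfies
$\rho_ux_u\le\sigma_u+\sum_{w\sim u}F(x_u,x_w)$. Indeed, this held just after $u$
was last raised, and the right side cannot have decreased since. Multiply by
$x_u^{c-1}$ and sum over $u$. If $F(x_u,x_w)\neq0$, then
$x_u\le\ee^{\delta}\min(x_u,x_w)$. Hence
\begin{equation}\label{E:mass}
\Phi\le\sigma\sum_{w\sim v}x_w^{c-1}
+\ee^{c\delta}\sum_{uw}\omega(x_u,x_w)\min(x_u,x_w)^{c-1}.
\end{equation}

We start with the first term. We have $\sigma/b=16K/\max(a,b)$. Since the process
succeeded and $c>2$,
\[ \Phi\ge\min(a,b)\,N
=\min(a,b)\deg(v)\Bigl(\frac{\sigma}{\delta b}\Bigr)^c
\Bigl(\frac{\max(a,b)}{\min(a,b)}\Bigr)^{c/2}
\ge b\deg(v)\Bigl(\frac{\sigma}{\delta b}\Bigr)^c . \]
By H\"older's inequality, the first term of \eqref{E:mass} is therefore at most
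\[ \sigma\deg(v)^{1/c}(\Phi/b)^{1-1/c}\le\delta\Phi. \]

For the second term, fix a real number $r$. Let
$X_\tau=\{u\in L:\ee^rx_u^c\ge\tau\}$ and
$Y_\tau=\{w\in R:\ee^{-r}x_w^c\ge\tau\}$. By the Cauchy--Schwarz inequality,
\[ \sum_{uw}\min(\ee^rx_u^c,\ee^{-r}x_w^c)
=\int_0^\infty e(X_\tau,Y_\tau)\,d\tau
\le D\int_0^\infty\!\sqrt{|X_\tau||Y_\tau|}\,d\tau\le D\sqrt{P_LP_R}. \]
For each edge define $g_{uw}$ and $t_{uw}$ by $x_u^c=g_{uw}\ee^{t_{uw}}$ and
$x_w^c=g_{uw}\ee^{-t_{uw}}$. The last bound then reads
\begin{equation}\label{E:shift}
\sum_{uw}g_{uw}\ee^{-|t_{uw}+r|}\le D\sqrt{P_LP_R}\qquad\text{for all }r,
\end{equation}
and the summand in \eqref{E:mass} is
\[ \omega(x_u,x_w)\min(x_u,x_w)^{c-1}
=g_{uw}\bigl(\mu\ee^{-\beta|t_{uw}|}+(1-\mu)\ee^{-|t_{uw}|}\bigr). \]
Direct integration gives the identity
\[ \ee^{-\beta|t|}=\beta\ee^{-|t|}
+\frac{1-\beta^2}{2}\int_{-\infty}^{\infty}\ee^{-\beta|r|}\ee^{-|t+r|}\,dr. \]
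It expresses $\ee^{-\beta|t|}$ as a nonnegative combination of the functions
$\ee^{-|t+r|}$, with total weight $\beta+(1-\beta^2)/\beta=1/\beta$. By
\eqref{E:shift}, the last sum in \eqref{E:mass} is at most
$\lambda D\sqrt{P_LP_R}$. Finally $\Phi\ge\theta\sqrt{P_LP_R}$, so
$(1-\delta)\Phi\le\ee^{c\delta}\lambda D\Phi/\theta$. Dividing by $\Phi>0$
proves the lemma.
\end{proof}

\section{Local approximation scheme}\label{S:main}

The algorithm runs the process for a grid of values of $a$ and $b$. We assume
that $v$ is not isolated and, after exchanging the sides if necessary, that
$v\in L$.

\medskip\noindent
\framebox{\begin{minipage}{.95\textwidth}
$\alg(v,K)$, with parameters $\mu,c,\delta$\\
Input: A starting vertex $v$ and a size bound $K$.\\
Output: A subgraph $(X,Y)$.
\begin{enumerate}
\item For each pair $a,b\in[\frac18,\frac K2]$ of integer powers of $1+\delta$:
\begin{enumerate}
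\item Run the load balancing process. Open $v$ at the start, and open any other
vertex when it is first raised.
\item If $\lceil\theta^2\rceil$ entries are ever read from one adjacency list,
record the star that they form and end this run.
\item If the process succeeds, record its densest level subgraph.
\end{enumerate}
\item Return the densest subgraph recorded.
\end{enumerate}
\end{minipage}}

\begin{theorem}\label{T:approx}
Let $(S,T)$ be a $\mu$-target with $|S|,|T|\le K$. For every $v\in S\cup T$, the
output of $\alg(v,K)$ satisfies
\[ d(X,Y)\ge\bigl(1-(c+4)\delta\bigr)\,\alpha_\mu(c)\,d(S,T). \]
\end{theorem}

\begin{theorem}\label{T:time}
Let $c$ be bounded. The output of $\alg(v,K)$ has $O((K/\delta)^c)$ vertices. Up
to a factor polynomial in $1/\delta$ and $\log 2K$, the algorithm opens at most
$K^c$ vertices and runs in time
\[ \Delta_0^{\max(0,\,2-c/2)}K^c\le K^{\max(4,c)}. \]
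\end{theorem}

\begin{corollary}\label{C:exact}
Fix $\alpha\in(0,\mu)$. From every vertex of a $\mu$-target $(S,T)$ with
$|S|,|T|\le K$, one can deterministically find density $\alpha\,d(S,T)$ by opening
$\tO(K^{c_\mu(\alpha)})$ vertices, in time $\tO(K^{\max(4,c_\mu(\alpha))})$.
\end{corollary}

For an arbitrary subgraph we obtain the following form of the main theorem
of~\cite{Andersen07}, with $1-\epsilon$ in place of $1/(8\log 16\Delta K)$.

\begin{corollary}\label{C:half}
Fix $\epsilon\in(0,1)$. Let $(S,T)$ be any subgraph with $|S|,|T|\le K$ and
$d(S,T)\ge2\theta>0$. There is a set $S_\theta\subseteq S$ with
$e(S_\theta,T)\ge e(S,T)/2$ such that, from every $v\in S_\theta$, the algorithm
of Corollary~\ref{C:exact} with $\mu=1$ and $\alpha=1-\epsilon$ finds density at
least $(1-\epsilon)\theta$. It runs in time $\tO(K^{\max(4,2/\epsilon)})$.
\end{corollary}

These statements are proved in Section~\ref{SS:proofs}.

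\subsection{Growth inside a target}

We show that the process cannot stall if $a$ and $b$ are slightly smaller than
\[ a_*=\frac{\mu\,e(S,T)}{2|S|}\qquad\text{and}\qquad
b_*=\frac{\mu\,e(S,T)}{2|T|}. \]
For a vector $y$ we write $y(S)=\sum_{u\in S}y_u$.

\begin{lemma}\label{L:target}
A $\mu$-target $(S,T)$ is cohesive, and every positive vector $y$ satisfies
\[ \sum_{u\in S,\ w\in T,\ u\sim w}\omega(y_u,y_w)\ge a_*y(S)+b_*y(T). \]
\end{lemma}

\begin{proof}
If $\mu=\frac12$, then $\omega(s,t)=(s+t)/2$ and the inequality follows from the
degree bounds. Let $\mu=1$. Take $X\subseteq S$ and $Y\subseteq T$, and put
$s=|X|/|S|$ and $t=|Y|/|T|$. Because $(S,T)$ is self-densest,
\[ e(S\setminus X,T\setminus Y)\le e(S,T)\sqrt{(1-s)(1-t)}
\le e(S,T)\Bigl(1-\frac{s+t}2\Bigr). \]
So at least $a_*|X|+b_*|Y|$ edges of $(S,T)$ touch $X\cup Y$. For a single vertex
this is cohesiveness. Applying it to $X\cup Y=\{u\in S\cup T:y_u\ge\tau\}$ and
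integrating over $\tau>0$ gives the inequality.
\end{proof}

\begin{lemma}\label{L:stall}
Let $(S,T)$ be a $\mu$-target with $v\in S$ and $|S|,|T|\le K$. If $a/a_*$ and
$b/b_*$ both lie in $[1-3\delta,1-2\delta]$, then some vertex of $S\cup T$ is
overloaded at every step.
\end{lemma}

\begin{proof}
Let $y_u=x_u^+$. We first check that $F(y_u,x_w)\ge F(y_u,y_w/q)-2$. If $x_w>0$,
then $x_w=y_w/q$. If $x_w=0$, then $F(y_u,y_w/q)=F(y_u,1/q)$. This vanishes unless
$y_u<\ee^\delta$, so it is less than $2$.

Dividing the argument of $\varphi$ by $q$ lowers $\varphi$ by at most $\delta/2$.
Hence every edge satisfies
\[ F(y_u,x_w)+F(y_w,x_u)\ge\frac{1-\delta}{q}\,\omega(y_u,y_w)-4
\ge(1-2\delta)\,\omega(y_u,y_w)-4. \]
Suppose that no vertex of $S\cup T$ is overloaded. Sum the resulting strict
inequalities, discard the edges that leave $(S,T)$, and apply
Lemma~\ref{L:target}. We obtain
\[ a\,y(S)+b\,y(T)>\sigma\,e(\{v\},T)
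+(1-2\delta)\bigl(a_*y(S)+b_*y(T)\bigr)-4e(S,T), \]
and so $\sigma\,e(\{v\},T)<4e(S,T)$.

On the other hand, $b/a\ge b_*/(2a_*)\ge|S|/(2K)$, which gives $\sigma\ge8|S|$.
Cohesiveness gives $e(\{v\},T)\ge e(S,T)/(2|S|)$. Thus
$\sigma\,e(\{v\},T)\ge4e(S,T)$, a contradiction.
\end{proof}

\subsection{Analysis of the scheme}\label{SS:proofs}

\begin{proof}[{\bf Proof of Theorem~\ref{T:approx}}]
A target has no isolated vertices, so $a_*,b_*\in[\frac14,\frac K2]$. The grid
therefore contains a pair $a,b$ as in Lemma~\ref{L:stall}. For this pair,
\[ \theta\ge(1-3\delta)\cdot2\sqrt{a_*b_*}=(1-3\delta)\,\mu\,d(S,T). \]
If the run records a star, its density is at least $\theta\ge\theta/\lambda$.
Otherwise the process succeeds, since it cannot stall, and Lemma~\ref{L:round}
applies. In both cases the recorded density is at least
$(1-\delta)(1-3\delta)\ee^{-c\delta}(\mu/\lambda)\,d(S,T)$, which implies the
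stated bound.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T:time}}]
There are $O(\delta^{-2}\log^22K)$ runs, so it is enough to consider one. We have
$\theta\le K$, so reading or returning a star costs $O(\Delta_0)$. Suppose that
the run does not end when $v$ is opened. Then $1\le\deg(v)<\theta^2$, and hence
$N\le(32K/\delta)^c$. Throughout the run $\sum_ux_u^c=O(N)$, and nonzero values
are at least $1$. This bounds the support of $x$, and with it the number of
opened vertices and the size of the output.

A vertex with $x_u>0$ has been raised
$1+\delta^{-2}\ln x_u\le\delta^{-2}x_u^c$ times, so there are $O(N/\delta^2)$
steps. Since $F(s,0)=0$, only neighbors of opened vertices can be overloaded, and
their loads depend only on edges that have been read. We store these loads in a
dictionary, together with the set of overloaded vertices. Raising $u$ changes only
the loads of $u$ and its neighbors, so it takes $O(\min(\Delta,\theta^2))$
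dictionary operations.

The vector $x$ has $O(\delta^{-2}\log(2K/\delta))$ distinct values. The densities
of all level subgraphs are found from one pass over the edges read, followed by
prefix sums in a table indexed by pairs of values. Up to the stated factor, the
time is thus
\[ \min(\Delta,\theta^2)^2\,(K/\theta)^c . \]
For $c\ge4$ this is at most $K^c$, because $\theta\ge1$. For $c<4$ we use
$\min(\Delta,\theta^2)^2\le\Delta_0^{2-c/2}\theta^c$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{C:exact}}]
Take $c=c_\mu(\alpha)+1/\ln3K$. Then $K^c=O(K^{c_\mu(\alpha)})$ and
$\alpha_\mu(c)=\alpha+\Omega(1/\ln3K)$. Apply the two theorems with $\delta$ a
small constant multiple of $1/\ln 3K$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{C:half}}]
Let $S'$ be the set of vertices of $S$ from which the algorithm returns density
below $(1-\epsilon)\theta$. If $e(S',T)\ge e(S,T)/2$, then $d(S',T)\ge\theta$. A
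densest subgraph of $(S',T)$ is then a $1$-target of density at least $\theta$
that meets $S'$, contrary to Corollary~\ref{C:exact}. So we may take
$S_\theta=S\setminus S'$.
\end{proof}

\section{Lower bounds for local algorithms}\label{S:lower}

The first theorem of this section shows that the exponent $c_\mu(\alpha)$ in
Corollary~\ref{C:exact} is optimal for every $\alpha$. In particular, opening
$K^{2+o(1)}$ vertices is not enough to guarantee a constant ratio from every
vertex of a target.

\begin{theorem}\label{T:lower}
Fix $\mu\in\{\frac12,1\}$, $\alpha\in(0,\mu)$ and $\eta\in(0,1)$. For infinitely
many $K$ there is a distribution of graphs $G$ with a starting vertex $v$ that has
the following properties.
\begin{enumerate}
\item The maximum degree is at most $K^\eta$, and $v$ lies in a $\mu$-target
$(S,T)$ with $|S|,|T|\le K$. If $\mu=1$, then $(S,T)$ is a densest subgraph of $G$.
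\item Any randomized algorithm that opens at most $K^{c_\mu(\alpha)-\eta}$
vertices finds density $\alpha\,d(S,T)$ with probability $o(1)$.
\end{enumerate}
\end{theorem}

The second accounts for the exponent $4$ in the running time.

\begin{theorem}\label{T:four}
Fix $\alpha\in(0,1)$. A deterministic algorithm that finds density
$\alpha\,d(S,T)$ from every vertex of every $1$-target with $|S|,|T|\le K$ must
read $\Omega(K^4)$ adjacency list entries in the worst case.
\end{theorem}

The third shows that an exponent of order $1/\epsilon$ is needed even if the
algorithm only has to succeed from one vertex of the subgraph.

\begin{theorem}\label{T:one}
Fix $0<\epsilon\le1/200$. For infinitely many $K$ there is a graph of maximum
degree $4$ and a subgraph $(S,T)$ with $|S|=|T|=K$ such that the following holds
when the vertex names and list orders are random. From each $v\in S\cup T$, any
algorithm that opens at most $K^{1/(25\epsilon)}$ vertices finds density
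$(1-\epsilon)d(S,T)$ with probability $o(1/K)$.
\end{theorem}

In the random instances, names are assigned by a uniformly random injection into
a large fixed set, and all lists are in random order. Opening a vertex reveals its
whole list. We use two simple bounds on density.

\begin{fact}\label{F:density}
We have $d(G_1\cup G_2)\le d(G_1)+d(G_2)$. If the edges of $G$ can be oriented with
out-degrees at most $s$ and in-degrees at most $t$, then $d(G)\le2\sqrt{st}$.
\end{fact}

\begin{proof}
The first claim is immediate. For the second, at most
$\min(s|X|,t|Y|)\le\sqrt{st|X||Y|}$ edges point from $X$ to $Y$, and the same
bound holds in the other direction.
\end{proof}

\subsection{A graph with many routes}

The first ingredient of Theorem~\ref{T:lower} is a graph of density about $D$ in
which $v$ lies in about $k^{c-1}$ sets of size $O(k)$. Each of these sets could be
the beginning of a much denser target. We keep the notation \eqref{E:params}.

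\begin{lemma}\label{L:routes}
Fix $\mu$, $c>2$ and $\kappa,\xi\in(0,1)$. There is a sequence of bipartite graphs
$B$, with integer parameters $D,k\to\infty$ and $Q$, of the following form. The
vertices are arranged in levels. There are a vertex $v$, sets $H_1,\dots,H_Q$
containing $v$, and pairwise disjoint sets $E_i\subseteq H_i$ with $k$ vertices on
each side, such that:
\begin{enumerate}
\item $k^{\Omega(1)}\le D\le k^\xi$, \ $k^{c-1-\xi}\le Q\le k^{O(1)}$, \ and
$|H_i|=O(k)$.
\item $d(B)\le(1+o(1))D$, and all degrees are $O(D)$.
\item If $u\in H_i\setminus E_i$ has $\deg^+(u)$ neighbors in $H_i$ at later levels
and $\deg^-(u)$ at earlier levels, then
\begin{equation}\label{E:route}
\mu\deg^+(u)+(1-\mu)\deg^-(u)\ge(1-\kappa)\lambda D/2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Constants.} For $z>1$ put $p=(z-1)/(z+1)$ and $\gamma=z^{-1-\beta}$. As
$z\to1$, we have $p\sum_{j\ge1}z^{-j}\to\frac12$ and
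$p\sum_{j\ge1}z^{-\beta j}\to\frac1{2\beta}$. So we can fix $z$, then an integer
$m$, and then an integer $W$, such that
\begin{equation}\label{E:constants}
p\sum_{j=1}^Wz^{-j}>\frac{1-\kappa}2,\qquad
\frac{m}{m+1}\,p\sum_{j=1}^Wz^{-\beta j}>\frac{1-\kappa}{2\beta},\qquad
\frac{pz^W}{m}>\frac1\beta .
\end{equation}
Let $t$ be a large integer constant and $P=t+3W$. For $0\le s<P$ define
\[ t_s=\min\bigl(t,\max(0,t+2W-s)\bigr),\qquad m_s=\lceil m\gamma^{-t_s}\rceil,
\qquad M=m_0 . \]
The sequence $m_s$ stays at $M$, then decays geometrically, and then stays at $m$.
Let $A=z^{2P}/M$. As $t\to\infty$, we have $A\to\infty$ and
$\ln M/\ln A\to(1+\beta)/(1-\beta)=c-1$. Fix $t$ and then $\zeta>0$ so that $A>1$
and
\[ \frac{\ln M}{2\zeta+\ln A}>c-1-\xi,\qquad\frac{\zeta}{2\zeta+\ln A}<\xi . \]
The sequence of graphs is indexed by an integer $r\to\infty$, with
$D=\lceil\ee^{\zeta r}\rceil$ and $Q=M^r$.

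\emph{Blocks.} Identify the indices $1,\dots,Q$ with the strings in $[M]^r$. For
$0\le h<r$ and $0\le s<P$, the \emph{blocks} of level $\ell=hP+s$ are the sets
\[ \{w\}\times I\times[M]^{r-h-1},\qquad w\in[M]^h,\quad I\subseteq[M],\quad
|I|=m_s . \]
There are $W$ further levels $rP,\dots,rP+W-1$, whose blocks are the singletons.
Let $f_\ell$ be the size of a block of level $\ell$, divided by $Q$.

The automorphism group of the complete $M$-ary tree of depth $r$ is transitive on
the blocks of each level, and the stabilizer of a block is transitive on the
strings in it. So containment between the blocks of two levels $\ell<\ell'$ is a
nonempty biregular relation. Moreover, if $i$ lies in a block $J$ of level $\ell$,
then $i$ lies in exactly a fraction $f_{\ell'}/f_\ell$ of the blocks of level
$\ell'$ inside $J$. Let $n_\ell$ be the number of blocks of level $\ell$. Each
string lies in $f_\ell n_\ell\le2^M$ of them.

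\emph{Vertices.} Let $N_\ell=D^2z^{2\ell}$. Give each block of level $\ell$ its own
$\lceil N_\ell/n_\ell\rceil$ vertices on each side. Since
\[ N_\ell f_\ell=\Theta\bigl(D^2A^{\lfloor\ell/P\rfloor}\bigr), \]
each block has $\Omega(D^2)$ vertices, and level $\ell$ has $(1+o(1))N_\ell$
vertices per side. Let $H_i$ consist of the vertices whose block contains $i$, and
let $E_i$ be its part in the last $W$ levels. Let $v$ be any vertex of level $0$.
Then $k=\Theta(D^2A^r)$, and summing a geometric series gives $|H_i|=O(k)$.
Property 1 follows from the choice of $t$ and $\zeta$.

\emph{Edges.} Let $1\le j\le W$. A vertex of level $\ell$ may be joined to a vertex
of level $\ell+j$ on the other side if the block of the first contains the block of
the second. Include these edges independently, with a probability chosen so that
the later vertex expects $pDz^{-j}$ neighbors in level $\ell$. This probability is
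$O(1/D)$.

By biregularity, the earlier vertex expects $(1+o(1))pDz^j$ neighbors in level
$\ell+j$. If it lies in $H_i$, it expects a fraction $f_{\ell+j}/f_\ell$ of that
number in $H_i$. There are $D^{O(1)}$ such counts, and each has mean $\Theta(D)$.
By the Chernoff bound we can fix an outcome in which all of them are within a
factor $1+o(1)$ of their means.

\emph{Property 2.} The degree bound is clear. Let $X\subseteq L$ have
$x_\ell N_\ell$ vertices in level $\ell$, and let $Y\subseteq R$ have
$y_\ell N_\ell$. A vertex of level $\ell$ has at most
$(1+o(1))pD\sqrt{N_{\ell'}/N_\ell}$ neighbors in any level $\ell'$. Therefore
\begin{align*}
e(X,Y)&\le(1+o(1))\,pD\sum_{\ell,\ell'}\sqrt{N_\ell N_{\ell'}}\,
\min(x_\ell,y_{\ell'})\\
&=(1+o(1))\,pD\int_0^\infty\Bigl(\sum_{x_\ell\ge\tau}\sqrt{N_\ell}\Bigr)
\Bigl(\sum_{y_\ell\ge\tau}\sqrt{N_\ell}\Bigr)d\tau .
\end{align*}
For any set $I$ of levels, charging each cross term to its later level gives
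\[ \Bigl(\sum_{\ell\in I}\sqrt{N_\ell}\Bigr)^2
\le\Bigl(1+2\sum_{j\ge1}z^{-j}\Bigr)\sum_{\ell\in I}N_\ell
=\frac1p\sum_{\ell\in I}N_\ell . \]
The Cauchy--Schwarz inequality now yields $e(X,Y)\le(1+o(1))D\sqrt{|X||Y|}$.

\emph{Property 3.} Let $u\in H_i$ have level $\ell=hP+s<rP$. If $\ell<W$ or
$s\ge t+2W$, then $f_{\ell+W}/f_\ell\ge1/m$. The third inequality of
\eqref{E:constants} gives $\deg^+(u)\ge D/\beta\ge\lambda D$, which suffices.

Otherwise $f_{\ell+j}/f_\ell=m_{s+j}/m_s\ge\gamma^jm/(m+1)$ for all $j\le W$. Since
$z\gamma=z^{-\beta}$, the second inequality of \eqref{E:constants} gives
$\deg^+(u)\ge(1-\kappa)D/(2\beta)$. All earlier neighbors of $u$ lie in $H_i$, so
the first gives $\deg^-(u)\ge(1-\kappa)D/2$. These two bounds imply
\eqref{E:route}.
\end{proof}

\subsection{A barrier}

The second ingredient continues a route in such a way that following it costs
nearly $k$ openings. Let $D$ and $k$ be as in Lemma~\ref{L:routes}, with
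$\xi<1/3$, and put
\[ g=\lceil\ln k\rceil,\qquad\Lambda=D^2/g,\qquad\pi_+=2\lambda D/\Lambda,\qquad
\pi_-=\pi_+/g . \]

\begin{definition}
A \emph{barrier} of height $h$ on a set $R_0$ of $k$ vertices from one side is the
following random graph. Its \emph{real} vertices form layers $R_0,\dots,R_h$ on
alternating sides, with $|R_j|=kg^j$. Each pair in $R_j\times R_{j+1}$ receives a
Poisson number of edges with mean $\pi_+\Lambda/|R_{j+1}|$, and parallel edges are
merged.

We then attach trees of \emph{decoys}, each of which also has a layer number
$j\ge0$. A real vertex in layer $j<h$ gets a Poisson number of decoy children in
layer $j\pm1$, with mean $(1-\pi_\pm)\Lambda$. A decoy in layer $j$ gets a Poisson
number of children in each of the layers $j\pm1$, with mean $\Lambda$. There is no
layer $-1$. All these variables are independent. Each number of children is capped
at $\lfloor2\Lambda\rfloor$, and the trees are cut off at a depth larger than the
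number of vertices the algorithm may open.
\end{definition}

\begin{lemma}\label{L:barrier}
There is a constant $h$ such that any algorithm that is given $R_0$, and opens at
most $k^{1-3\xi}$ vertices of the barrier, sees a vertex of $R_h$ with probability
$o(1)$.
\end{lemma}

\begin{proof}
\emph{A simulation.} We generate the barrier while it is explored, using a forest
whose roots are the vertices of $R_0$. A node in layer $j$ has a \emph{label} in
$R_j$, where for this purpose $R_j$ is a set of size $kg^j$ for every $j\ge0$. A
root is its own label.

Opening a node creates, one at a time, a Poisson number of children with mean
$\Lambda$ in each adjacent layer. Each child gets an independent uniform label. It
also gets an independent hidden coin, which shows heads with probability $\pi_+$ if
the layer increases and $\pi_-$ if it decreases. A node is \emph{real} if all coins
on its path from the root show heads. A real node stands for its label, and the
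other nodes are decoys.

A \emph{collision} occurs when a new real node has the same label as an earlier
real node. The new node is then identified with the first real node having that
label, and is never opened itself. If that first node has already been opened, the
new edge is discarded, because its edges have all been generated before.

By Poisson thinning, this reproduces the barrier exactly until a real node is
created in layer $h$ or a Poisson variable exceeds $2\Lambda$. In the second case,
which has probability $o(1)$, we stop. So every node has at most $4\Lambda$
children, and at most $U=k^{1-\xi}$ nodes are created. It remains to show that a
real node is unlikely to be created in layer $h$.

\emph{What the algorithm knows.} The \emph{record} consists of the forest, with its
layers and labels, and the list of colliding pairs. The algorithm's view is a
function of the record and of independent randomness, which we fix. Call a node
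\emph{marked} if it is a root, or lies on the path from a root to a member of a
colliding pair.

The coins are consistent with a given record exactly when two conditions hold.
First, the coins of all marked nodes show heads. Second, two nodes with the same
label are never both real, unless both appear in the list of collisions. The second
condition is preserved when heads are changed to tails. By Harris's
inequality~\cite{Harris}, an increasing event and a decreasing event are
negatively correlated under a product measure. So, given the record, any $a$
specified unmarked coins all show heads with probability at most $\pi_+^a$.

When a node is created, let its \emph{anchor} be its nearest marked proper
ancestor, and let its \emph{gap} be its distance from the anchor. We have shown that
a new node with gap $a$ is real with conditional probability at most $\pi_+^a$.
Since $D\ge k^{\Omega(1)}$, there is a constant $s$ with $\pi_+^s\le k^{-2}$. With
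probability $1-o(1)$, every real node has gap at most $s$. In that case a collision
marks at most $2s$ new nodes, all within $s$ layers of it.

\emph{Marked nodes die out.} Let $Z_j$ be the final number of marked nodes in layers
$j$ and higher, not counting unopened roots. Write $Z\lesssim y$ if
$Z\le y(\log k)^{O(1)}$ with probability $1-o(1)$. We claim that
\begin{equation}\label{E:decay}
Z_j\lesssim y\quad\text{implies}\quad Z_{j+2s}\lesssim yk^{-\xi}.
\end{equation}
Let $y'=y(\log k)^{O(1)}$ bound $Z_j$ with probability $1-o(1)$. A node in a layer
$\ge j+s$ with gap $a\le s$ has its anchor in a layer $\ge j$. If $Z_j\le y'$, the
number of such nodes is at most
\[ \min\bigl(y'(4\Lambda)^a,\,U\bigr)\le\sqrt{y'U}\,(4\Lambda)^{a/2}. \]
Among the first $\sqrt{y'U}(4\Lambda)^{a/2}$ such nodes to be created, the expected
number of real ones is at most
\[ \sqrt{y'U}\,\bigl(2\pi_+\sqrt\Lambda\bigr)^a
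=\sqrt{y'U}\,\bigl(4\lambda\sqrt g\bigr)^a . \]
Summing over $a\le s$ and applying Markov's inequality, we find that the number of
real nodes in layers $\ge j+s$ is $\lesssim\sqrt{yU}$.

The label of a new node is uniform in a set of size at least $k$, independently of
the past and of its own coin. Hence, for any fixed $n$, the first $n$ real nodes
in these layers have at most $n^2/k$ collisions in expectation. So the number of
collisions in layers $\ge j+s$ is $\lesssim yU/k=yk^{-\xi}$. Only these collisions
can mark nodes in layers $\ge j+2s$, and \eqref{E:decay} follows.

We have $Z_0\lesssim k$. Applying \eqref{E:decay} a total of
$\lfloor1/\xi\rfloor+1$ times shows that $Z_j=0$ with probability $1-o(1)$, where
$j=2s(\lfloor1/\xi\rfloor+1)$. Take $h=j+s$. A real node in layer $h$ with gap at
most $s$ would have a marked anchor in a layer $\ge j$. So with probability
$1-o(1)$ no real node is created in layer $h$.
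\end{proof}

\subsection{Proofs of the lower bounds}

We use the Ramanujan graphs of Marcus, Spielman and Srivastava~\cite{MSS}, obtained
by repeated $2$-lifts of a complete bipartite graph. For all integers $\theta\ge3$
and $j\ge0$, they give a $\theta$-regular bipartite graph with $N=2^j\theta$ vertices
per side whose nontrivial eigenvalues have absolute value at most $2\sqrt{\theta-1}$.
By the expander mixing lemma, its subgraphs satisfy
\begin{equation}\label{E:mixing}
d(X,Y)\le\theta\sqrt{|X||Y|}/N+2\sqrt\theta .
\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{T:lower}}]
Let $c_*=c_\mu(\alpha)$. Choose $c>2$ with $c_*-\eta<c<c_*$. Then
$\alpha>\alpha_\mu(c)=\mu/\lambda$. Choose $\kappa>0$ and $0<\xi<\eta/3$ so small that
\[ \alpha(1-2\kappa)\lambda/\mu>1+\kappa,\qquad(1+2\xi)(c_*-\eta)<c-4\xi . \]

\emph{The graph.} Take $B$ from Lemma~\ref{L:routes}. For every $i$, attach an
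independent barrier to each of the two sides of $E_i$, with height $h$ as in
Lemma~\ref{L:barrier}. Call the result $G_0$.

By the Chernoff bound, the following event $\mathcal E$ has probability $1-o(1)$.
In all $2Q$ barriers, each real vertex outside the last layer has between
$\lambda D$ and $3\lambda D$ real neighbors in the next layer, and each real vertex
has at most $3\lambda D/g$ in the previous layer. Our distribution is conditioned on
$\mathcal E$. By Fact~\ref{F:density}, the edges between real vertices form a graph
of density $O(D/\sqrt g)$, and so do the decoy trees. Hence
$d(G_0)\le(1+o(1))D$.

Let $\theta=\lfloor(1-2\kappa)\lambda D/\mu\rfloor$, so that
$\alpha\theta>(1+\kappa)D$ for large $D$. Let $C$ be a $\theta$-regular graph as in
\eqref{E:mixing}, with $kD^2\le N\le2kD^2$, and put $K=2N$. Choose $i$ uniformly from
$1,\dots,Q$. Let $H$ consist of $H_i$ and the real vertices of its two barriers, so
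that $|H|=O(kg^h)$.

Form $G$ from $G_0\cup C$ by joining each real vertex in the last layers of these two
barriers to $\lceil\lambda D\rceil$ vertices on the opposite side of $C$, using no
vertex of $C$ twice. The joining edges form disjoint stars, of density $O(\sqrt D)$.
The maximum degree of $G$ is at most $D^2\le K^\eta$. Order the levels of $B$ first,
then the layers of the barriers, and then $C$. Every vertex of $H$ now satisfies
\eqref{E:route}, with neighbors counted in $H\cup C$.

\emph{The target when $\mu=\frac12$.} Let $(S,T)$ be induced on $H\cup C$. Only
$o(N)$ of its vertices and edges lie outside $C$. So both sides have $(1+o(1))N$
vertices and average degree $(1+o(1))\theta$. Vertices of $C$ have degree at least
$\theta$. By \eqref{E:route}, vertices of $H$ have degree at least
$(1-\kappa)\lambda D$, while $\theta/2\le(1-2\kappa)\lambda D$. Thus $(S,T)$ is
cohesive, and it contains $v$.

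\emph{The target when $\mu=1$.} Let $(S,T)$ be a densest subgraph of $G$. Let
$(S_0,T_0)$ be its part in $C$ and $(S_1,T_1)$ the rest. Put $\nu=\sqrt{|S||T|}$ and
$\nu_j=\sqrt{|S_j||T_j|}$. By the Cauchy--Schwarz inequality, $\nu_0+\nu_1\le\nu$.
Since $d(G_0)\le\alpha\theta$,
\[ \theta\nu\le e(S,T)\le e(S_0,T_0)+\alpha\theta\nu_1+o(\theta\nu),
\qquad e(S_0,T_0)\le\theta\nu_0 . \]
As $\alpha<1$, it follows that $\nu_0=(1-o(1))\nu$, and that $d(S,T)$ and
$d(S_0,T_0)$ are both $(1+o(1))\theta$. Now \eqref{E:mixing} forces
$\nu_0=(1-o(1))N$. Hence $S_0$, $T_0$, $S$ and $T$ all have size $(1+o(1))N$.

Adding a vertex to $S$ cannot increase the density. So a vertex of $L\setminus S$ has
at most $e(S,T)/(2|S|)=(\frac12+o(1))\theta$ neighbors in $T$, and the same holds with
the sides exchanged. If any vertices of $C$ were missing from $(S,T)$, they would
induce a subgraph of $C$ on $o(N)$ vertices with minimum degree at least $\theta/3$.
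This contradicts \eqref{E:mixing}, so $(S,T)$ contains $C$.

Each vertex of $H$ has at least $(1-\kappa)\lambda D/2$ later neighbors in
$H\cup C$, which is more than $(\frac12+o(1))\theta$. Working backward through the
layers and levels, we conclude that $(S,T)$ contains $H$, and in particular $v$.

\emph{The search.} In both cases $\alpha\,d(S,T)>d(G_0)$ for large $D$. A successful
output must therefore contain a vertex of $C$. To see one, the algorithm must open a
real vertex in the last layer of one of the two barriers on $E_i$. Until then its
run on $G$ agrees with its run on $G_0$, and the run on $G_0$ is independent of $i$.
We may drop the conditioning on $\mathcal E$ at a cost of $o(1)$.

Since $K\le4k^{1+2\xi}$ and $Q\ge k^{c-1-\xi}$, the number of barriers in which the run
on $G_0$ opens more than $k^{1-3\xi}$ vertices is at most
\[ K^{c_*-\eta}/k^{1-3\xi}=o(Q). \]
So with probability $1-o(1)$, neither barrier on $E_i$ is among them. Each barrier is
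independent of the rest of $G_0$. Lemma~\ref{L:barrier} therefore shows that its first
$k^{1-3\xi}$ openings reveal a real vertex of its last layer with probability $o(1)$.
The total probability of success is $o(1)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T:four}}]
Let $D=\lfloor\alpha^2K^2/5\rfloor$, with $K$ so large that $D\ge2K$. Run the algorithm
on the tree in which $v$ has $D$ children, each with $D$ leaves. By
Fact~\ref{F:density}, its output has density at most $2\sqrt D<\alpha K$.

Suppose that it reads fewer than $D^2/4$ entries. Then at least $K$ children of $v$ each
have at least $K$ leaves that were never seen. For $K$ such children, replace $K-1$ unseen
leaves by the same $K-1$ new vertices. The run is unchanged, and so is the subgraph
it returns. But $v$ now lies in a complete bipartite graph with $K$ vertices per side,
which is a $1$-target of density $K$.
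\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T:one}}]
Let $\ell$ be the largest even integer not exceeding $2/(9\epsilon)$, so that
$\ell\ge1/(5\epsilon)\ge40$. For infinitely many $n$ there is a cubic graph on $n$
vertices with girth $g\ge\frac12\log_2n$~\cite{ES}. Replace each of its edges by a path of
length $\ell$. The resulting graph $H$ is bipartite, has $K=n(3\ell-1)/2$ vertices, and
has average degree $2+2/(3\ell-1)$.

Form $H^+$ by joining each vertex of degree $2$ to the root of its own complete binary
tree, deeper than the number of openings allowed. Let $G$ consist of two copies of $H^+$,
with an edge between the two copies of each vertex. Let $(S,T)$ consist of the two copies
of $H$. Then $|S|=|T|=K$, and
\[ (1-\epsilon)\,d(S,T)=(1-\epsilon)\Bigl(3+\frac2{3\ell-1}\Bigr)>3 . \]

Suppose that the projection of $X\cup Y$ to $H^+$ induces a forest, and that
$|X|\le|Y|$. Then
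\[ e(X,Y)\le\min(2|X|+|Y|,\,4|X|)\le3\sqrt{|X||Y|}, \]
using the first term when $|Y|\le4|X|$ and the second otherwise. So a successful
algorithm must see all vertices of a cycle of $H$. We may let it explore $H^+$ in place of
$G$, since it can then simulate $G$.

The ball of radius $r=\ell g/2-1$ around the starting vertex induces a tree. To see a
cycle, the algorithm must therefore open a vertex of $H$ at distance exactly $r$. Until it
does, its run agrees with a run on the infinite cubic tree, and that run is independent of
which branches lie in $H$. Of the $3\cdot2^{r-1}$ vertices at distance $r$, at most
$4\cdot2^{r/\ell}$ lie in $H$. Each opening thus hits one with probability
$O(2^{-r(1-1/\ell)})=O(n^{-(\ell-1)/4})$. There are at most $K^{\ell/5}$ openings, so the
probability of success is $O(K^{\ell/5-(\ell-1)/4})=o(1/K)$.
\end{proof}

\section{Conclusion}

For algorithms that must succeed from every vertex of a target, ratio $\alpha$ costs
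exactly the exponent $c_\mu(\alpha)$ in the number of opened vertices, and exactly
$\max(4,c_\mu(\alpha))$ in deterministic time. Three questions remain open. When
$c_\mu(\alpha)<4$ and the degrees are large, randomization might reduce the time below
$K^4$. When success is needed from only some vertices of the subgraph, the exponent is
$\Theta(1/\epsilon)$, but we have not determined the constant. Finally, our hard
instances contain very deep trees, so they do not rule out faster algorithms whose cost is
allowed to grow slowly with the size of the graph.

\begin{thebibliography}{99}

\bibitem{Andersen07}
R.~Andersen. A local algorithm for finding dense subgraphs. arXiv:cs/0702078, (2007).

\bibitem{Andersen10}
R.~Andersen. A local algorithm for finding dense subgraphs.
{\it ACM Transactions on Algorithms}, 6(4), (2010).

\bibitem{BRR}
S.~Behnezhad, M.~Roghani, and A.~Rubinstein. Approximating maximum matching requires
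almost quadratic time. In {\it Proc. 56th ACM Symposium on Theory of Computing}, (2024).

\bibitem{Charikar}
M.~Charikar. Greedy approximation algorithms for finding dense components in a graph.
In {\it Proc. APPROX}, 84--95, (2000).

\bibitem{CHR}
A.~B.~Christiansen, I.~van der Hoog, and E.~Rotenberg. Local density and its distributed
approximation. In {\it Proc. STACS}, (2025). arXiv:2411.12694.

\bibitem{ES}
P.~Erd\H{o}s and H.~Sachs. Regul\"are Graphen gegebener Taillenweite mit minimaler
Knotenzahl. {\it Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe}, 12,
251--257, (1963).

\bibitem{GR}
O.~Goldreich and D.~Ron. Property testing in bounded degree graphs.
{\it Algorithmica}, 32(2), 302--343, (2002).

\bibitem{Harris}
T.~E.~Harris. A lower bound for the critical probability in a certain percolation process.
{\it Proc. Cambridge Philosophical Society}, 56, 13--20, (1960).

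\bibitem{Kannan}
R.~Kannan and V.~Vinay. Analyzing the structure of large graphs. Manuscript, (1999).

\bibitem{KLLW}
M.~Kapralov, J.~{\L}\k{a}cki, S.~Lattanzi, and G.~Weissenberg. Constant-factor local
approximation for bipartite densest subgraph. arXiv:2610.24114, (2026).

\bibitem{MSS}
A.~Marcus, D.~Spielman, and N.~Srivastava. Interlacing families I: Bipartite Ramanujan
graphs of all degrees. {\it Annals of Mathematics}, 182(1), 307--325, (2015).

\bibitem{SW}
S.~Sawlani and J.~Wang. Near-optimal fully dynamic densest subgraph.
In {\it Proc. 52nd ACM Symposium on Theory of Computing}, (2020).

\bibitem{SuVu}
H.-H.~Su and H.~T.~Vu. Distributed dense subgraph detection and low outdegree orientation.
arXiv:1907.12443, (2019).

\end{thebibliography}
\end{document}
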